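\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\overline{d}}
\newcommand{\ld}{\underline{d}}
\newcommand{\uG}{\overline{G}}
\newcommand{\mdim}{\overline{\dim}_M}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title[Popular differences in trees]{Short proofs of the direct and inverse theorems for popular differences in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ramsey theory on trees, return times, inverse theorems, popular difference sets}

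\begin{document}

\begin{abstract}
Fish and Jiang bounded the density of the popular differences of a tree from below in terms of its dimension, and showed that equality forces periodic branching. We give short proofs of both results, using a random path in the tree and the pigeonhole principle in place of Markov operators, ergodic theorems and Kneser's theorem. The argument also improves the lower bound to one that is attained in every dimension, and answers a question of Fish and Jiang on return times in non-ergodic systems.
\end{abstract}

\maketitle

\section{Introduction}

Furstenberg and Weiss \cite{FW} proved that a tree of exponential growth contains copies of every finite binary tree whose levels form an arithmetic progression. Pach, Solymosi and Tardos \cite{PST} deduced this from Szemer\'edi's theorem by a counting argument, which Fish and Skinner \cite{FS} have recently extended. Fish and Jiang \cite{FJ} studied how many common differences occur. They proved a lower bound in terms of dimension, together with inverse theorems for the case of equality. The purpose of this paper is to simplify their proofs.

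The model is a classical fact about integers. For $E\subset\bN=\{0,1,\ldots\}$, let $\ld(E)$ and $\ud(E)$ be the lower and upper limits of $|E\cap[0,L)|/L$. Call $n$ a \emph{popular difference} of $E$ if $\ud(E\cap(E-n))>0$. At most $1/\ud(E)$ translates of $E$ can have pairwise intersections of density zero. A maximal such family gives a covering of the large integers by at most $1/\ud(E)$ translates of the set of popular differences, which therefore has lower density at least $\ud(E)$. Covering results of this kind are due to Stewart and Tijdeman \cite{ST} and Ruzsa \cite{Ru}; see also \cite{DN}.

We apply this argument to the levels at which a random path in a tree branches. The obstacle is that a copy of a binary tree needs branching below \emph{several} children of a vertex, whereas a path visits only one. In \cite{FJ} this is handled by a Markov process on a space of measures, an endomorphic extension of that process, and martingale convergence. We use instead the fact that a path can leave the set of ancestors of a given set of vertices only once (Lemma~\ref{exit}).

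\subsection{Main results}

Precise definitions are in Section~\ref{setup}. The theorems involve a branching parameter $r$; we state them here for $r=2$ and prove them for all $r$.

Let $T$ be a tree in which each vertex has between $1$ and $q$ children, with upper Minkowski dimension $\mdim T$ and Hausdorff dimension $\dim T$. For a finite tree $C$, let $C_n$ be the set of vertices of $T$ at which a copy of $C$ with common difference $n$ is rooted. The sets $\uG(C)$ and $G^\ast(C)$ consist of those $n$ for which $C_n$ has positive upper density and positive upper Banach density, respectively.

\subsubsection{Direct results}

Let $D$ be the full binary tree of height two, and let $F$ be obtained from it by deleting one pair of sibling leaves.

\begin{thmx}[= Theorem~\ref{direct} for $r=2$]\label{A}
Every tree $T$ satisfies
\[
\ld(\uG(F))\ge\ld(\uG(D))\ge\mdim T
\quad\text{and}\quad
\ld(G^\ast(F))\ge\ld(G^\ast(D))\ge\dim T .
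\]
If $s=\mdim T>0$, then all four densities are at least $1/\lfloor 1/s\rfloor$.
\end{thmx}

The displayed inequalities are \cite[Theorems 4.1 and 4.2]{FJ}. The last bound improves them, and is attained for every $s\in(0,1]$.

\subsubsection{Inverse results for return times}

Let $(X,\mathscr B,\nu,S)$ be a probability measure-preserving system. The set of \emph{return times} of $A\in\mathscr B$ is $\cR=\{n\in\bN:\nu(A\cap S^{-n}A)>0\}$.

\begin{thmx}[= Theorem~\ref{tower} for $G=\cR$]\label{B}
If $\ld(\cR)=\nu(A)>0$, then $m=1/\nu(A)$ is an integer and the sets $A,S^{-1}A,\ldots,S^{-(m-1)}A$ partition $X$ up to null sets.
\end{thmx}

In \cite[Theorem 5.1]{FJ} this is derived from Kneser's theorem under the stronger hypothesis $\ud(\cR)=\nu(A)$. Whether lower density suffices is \cite[Question 1.1]{FJ}.

\subsubsection{Inverse results for trees}

Let $V^{m,k}$ be the tree of height $k+1$ whose vertices at level $t\le k$ have $q$ children if $m\mid t$, and one child otherwise.

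\begin{thmx}[= Theorem~\ref{inverse} for $r=2$]\label{C}
Let $G$ be one of $\uG(D)$, $\uG(F)$, $G^\ast(D)$, $G^\ast(F)$. Suppose that $\ld(G)=\mdim T>0$ or $\ld(G)=\dim T>0$. Then $\ld(G)=1/m$ for an integer $m$, and $d^\ast(V_1^{m,k})\ge\ud(V_1^{m,k})\ge 1/m$ for every $k\ge1$.
\end{thmx}

This contains \cite[Theorems 6.1 and 6.2]{FJ}. The proofs in \cite{FJ} treat the two dimensions separately, and for Hausdorff dimension they use a theorem of Bj\"orklund, Fish and Shkredov \cite{BFS} and a stability version of it. We need neither. Beyond the basic properties of entropy and of weak convergence of measures, the proofs of Theorems \ref{A}--\ref{C} use no outside results.

The remaining inverse theorem for trees, \cite[Theorem 6.4]{FJ}, follows from the same construction, Birkhoff's theorem, and an elementary argument of Freiman \cite{Fr}.

\begin{thm}[= Theorem~\ref{near} for $r=2$]
If $\ld(G^\ast(F))<\frac32\mdim T$, and in particular if $\ld(G^\ast(F))<\frac32\dim T$, then $m\bN\subset\uG(F)\subset G^\ast(F)$ for some $m\ge1$.
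\end{thm}

\subsection*{Organisation of the paper}
Section~\ref{setup} defines the random path and an associated shift-invariant measure. Section~\ref{corr} relates this measure to the configuration $D$, and Section~\ref{dir} deduces Theorem~\ref{A}. The inverse theorems for return times and for trees are proved in Sections \ref{ret} and~\ref{inv}.

\section{Trees and random paths}\label{setup}

Fix integers $2\le r\le q$, and write $\Lambda_b=\{0,\ldots,b-1\}$.

\subsection*{Combinatorial setup}

The definitions are those of \cite{FJ}. A \emph{tree} is a nonempty set $T$ of finite words over $\Lambda_q$ that is closed under taking prefixes and in which every word has a \emph{child}, meaning an extension by one letter. The \emph{root} is the empty word, the \emph{level} $l(v)$ is the length of $v$, and $T(N)$ is the set of vertices at level $N$. We write $v\le w$, and call $w$ a \emph{descendant} of $v$, if $v$ is a prefix of $w$. This includes $w=v$.

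The two dimensions are
\[
\mdim T=\limsup_{N\to\infty}\frac{\log_q|T(N)|}{N},\qquad
\dim T=\inf\Big\{s>0:\liminf_{N\to\infty}\inf_{\Pi}\sum_{v\in\Pi}q^{-s\,l(v)}<1\Big\},
\]
where $\Pi$ runs over the finite sets of vertices with least level $N$ that meet each infinite path from the root exactly once. The choice $\Pi=T(N)$ shows that $\dim T\le\mdim T$. Put
\[
\lambda=\log_q(r-1)\in[0,1),\qquad
\alpha=\frac{\mdim T-\lambda}{1-\lambda},\qquad
\alpha^\ast=\frac{\dim T-\lambda}{1-\lambda}.
\]
Thus $\alpha^\ast\le\alpha\le1$, and for $r=2$ these numbers are the dimensions themselves.

The \emph{upper density} and \emph{upper Banach density} of $W\subset T$ are
\begin{align*}
\ud(W)&=\limsup_{N\to\infty}\frac1{|T(N)|}\sum_{v\in T(N)}\frac{|\{w\in W:w\le v\}|}{N+1},\\
d^\ast(W)&=\limsup_{N\to\infty}\ \sup_{\tau,v}\ \frac1{N+1}\sum_{l(w)\le N}\frac{\tau(vw)}{\tau(v)}1_W(vw).
\end{align*}
Here $\tau$ runs over the probability measures on infinite paths from the root of $T$, $\tau(v)$ is the mass of the paths through $v$, and we require $\tau(v)>0$. Taking $v$ to be the root and $\tau$ to be uniform on $T(N)$ gives $\ud(W)\le d^\ast(W)$.

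A \emph{configuration} is a nonempty finite set $C$ of words closed under taking prefixes. We write $v\in C_n$ if some map $\iota\colon C\to T$ sends the root to $v$, preserves longest common prefixes, and satisfies $l(\iota(w))=l(v)+n\,l(w)$ for all $w\in C$. In particular $C_0=T$. Set
\[
\uG(C)=\{n\in\bN:\ud(C_n)>0\},\qquad G^\ast(C)=\{n\in\bN:d^\ast(C_n)>0\}.
\]

We use the configurations $F=F^r=\{\emptyset\}\cup\Lambda_r\cup0\Lambda_r$ and $D=D^{r,2}=\{\emptyset\}\cup\Lambda_r\cup\Lambda_r^2$. Call a vertex \emph{branching} if it has at least $r$ children. Since $T$ has no leaves, for $n\ge1$ we have:
\begin{itemize}
\item $v\in F_n$ if and only if $v$ is branching and has a branching descendant at level $l(v)+n$;
\item $v\in D_n$ if and only if at least $r$ children of $v$ have a branching descendant at level $l(v)+n$.
\end{itemize}
As $D_n\subset F_n$ and $\ud\le d^\ast$,
\begin{equation}\label{incl}
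\uG(D)\subset\uG(F)\subset G^\ast(F)\quad\text{and}\quad \uG(D)\subset G^\ast(D)\subset G^\ast(F).
\end{equation}
Finally, given $m\ge1$, put $b_t=q$ if $m\mid t$ and $b_t=r-1$ otherwise. The configuration $V^{r,m,k}$ consists of the words $a_0a_1\cdots$ of length at most $k+1$ with $a_t\in\Lambda_{b_t}$ for each $t$.

\subsection*{Dynamical setup}

For $N\ge1$, let $x_0,x_1,\ldots$ be the random path from the root for which $x_N$ is uniform on $T(N)$, and which always moves to the first child from level $N$ onwards. Let $i$ be uniform on $\{0,\ldots,N\}$ and independent of the path. Writing $\bP_N$ for the resulting probability, we have
\begin{equation}\label{dens}
\ud(W)=\limsup_{N\to\infty}\bP_N(x_i\in W).
\end{equation}

Let $v$ be a vertex visited with positive probability. The \emph{weight} of a child of $v$ is the conditional probability that the path moves to it from $v$. Let $h(v)\in[0,1]$ be the base-$q$ entropy of these weights. The weights and $h$ depend on $N$. A vertex with $b$ children has $h(v)\le\log_q b$, so $h(v)>\lambda$ implies that $v$ is branching. We need a uniform version of this.

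\begin{lemma}\label{heavy}
For each $\eps>0$ there is $\delta=\delta(\eps)\in(0,1/q]$, independent of $N$, with the following property. If $2\le b\le q$ and $h(v)\ge\log_q(b-1)+\eps$, then $v$ has at least $b$ children of weight at least $\delta$.
\end{lemma}

\begin{proof}
The probability vectors in $\mathbb R^q$ with entropy at least $\log_q(b-1)+\eps$ form a compact set. On this set the $b$-th largest coordinate is continuous and positive.
\end{proof}

We have $h(x_t)=0$ for $t\ge N$. Since a vertex determines its ancestors, the chain rule for the entropy of $x_N$ gives
\begin{equation}\label{chain}
\mathbb E_N\,h(x_i)=\frac{\log_q|T(N)|}{N+1}.
\end{equation}

Let $S$ be the left shift on the compact space $X=[0,1]^{\bN}$, and let $\nu_N$ be the law of $(h(x_{i+t}))_{t\ge0}$. Choose a sequence of values of $N$ along which \eqref{chain} tends to $\mdim T$ and $\nu_N$ converges weakly to a probability measure $\nu$. \emph{From now on, limits in $N$ are taken along this sequence.} Weak convergence gives
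\begin{equation}\label{port}
\nu(U)\le\liminf\nu_N(U)\ \text{ for open }U,\qquad
\nu(K)\ge\limsup\nu_N(K)\ \text{ for closed }K.
\end{equation}
The measure $\nu$ is $S$-invariant, because $|\nu_N(B)-\nu_N(S^{-1}B)|\le1/(N+1)$ for every Borel set $B$. The open set $A=\{\omega\in X:\omega_0>\lambda\}$ satisfies
\begin{equation}\label{mass}
\mdim T=\int_X\omega_0\,d\nu\le\nu(A)+\lambda(1-\nu(A)),\qquad\text{that is,}\qquad\nu(A)\ge\alpha.
\end{equation}

The averaging over levels comes from \cite{FW}, and the estimate \eqref{mass} from \cite[Section 2]{FJ}. Those papers record the whole measure below each vertex of the path, whereas we record only the number $h$.

\section{A correspondence principle}\label{corr}

The following lemma is the main new step.

\begin{lemma}\label{exit}
Let $\eps>0$ and $\delta=\delta(\eps)$. For all $N$ and $j$,
\[
\sum_{n=1}^{j}\bP_N\big(h(x_{j-n})>\lambda+\eps,\ \ x_{j-n}\notin D_n,\ \ x_j\text{ is branching}\big)\le\frac1\delta.
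\]
\end{lemma}

\begin{proof}
Call a vertex \emph{live} if it has a branching descendant at level $j$. Let $v$ be a vertex at level $j-n$ with $h(v)>\lambda+\eps$ and $v\notin D_n$. It has at least $r$ children of weight at least $\delta$ by Lemma~\ref{heavy}, but fewer than $r$ live children. So from $v$ the path moves to a vertex that is not live with probability at least $\delta$.

If $x_j$ is branching then $x_{j-n}$ is live. Hence the $n$-th term of the sum is at most
\[
\delta^{-1}\,\bP_N(x_{j-n}\text{ is live and }x_{j-n+1}\text{ is not}).
\]
These events are disjoint for different $n$, since a path that has left the live vertices cannot return to them.
\end{proof}

In any measure-preserving system, say that $G\subset\bN$ \emph{captures the returns} of a set $A$ if, for every $\eps>0$, it contains all but finitely many of the $n$ with $\nu(A\cap S^{-n}A)\ge\eps$. The set $\cR$ of return times is an example.

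\begin{thm}\label{capture}
In the system constructed in Section~\ref{setup}, $\uG(D)$ captures the returns of $A$.
\end{thm}

\begin{proof}
Fix $\eps>0$, and let $A^\eps=\{\omega:\omega_0>\lambda+\eps\}$ and
\[
p_N(n)=\bP_N\big(h(x_i)>\lambda+\eps,\ \ x_i\notin D_n,\ \ h(x_{i+n})>\lambda\big).
\]
The last condition implies that $x_{i+n}$ is branching and that $i+n\le N$. Averaging Lemma~\ref{exit} over $j=i+n\in\{0,\ldots,N\}$ therefore gives $\sum_{n\ge1}p_N(n)\le1/\delta$.

If $n\notin\uG(D)$, then $n\ge1$ and $\bP_N(x_i\in D_n)\to0$ by \eqref{dens}. As $A^\eps\cap S^{-n}A$ is open, \eqref{port} gives $\nu(A^\eps\cap S^{-n}A)\le\liminf p_N(n)$. By Fatou's lemma,
\[
\sum_{n\notin\uG(D)}\nu(A^\eps\cap S^{-n}A)\le\frac1\delta.
\]
So for all but finitely many $n\notin\uG(D)$ we have $\nu(A\cap S^{-n}A)<\eps+\nu(A\setminus A^\eps)$. The right side tends to $0$ with $\eps$.
\end{proof}

\begin{remark}
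The set $\uG(D)$ need not contain every return time. For $q=r=2$, the tree of words without two consecutive $1$s has $D_1=\emptyset$. Its dimension exceeds $1/2$, so $\nu(A\cap S^{-1}A)>0$ by \eqref{mass}.
\end{remark}

\section{Proof of the direct theorem}\label{dir}

We now run the covering argument described in the introduction.

\begin{lemma}\label{cover}
Let $(X,\mathscr B,\nu,S)$ be a probability measure-preserving system, and suppose that $G$ captures the returns of a set $A$ of measure $a>0$. Then $\ld(G)\ge1/\lfloor1/a\rfloor\ge a$.
\end{lemma}

\begin{proof}
Write $A_t=S^{-t}A$ and $m=\lfloor1/a\rfloor$. Take $\eps\in(0,a)$ so small that $(m+1)a-\binom{m+1}2\eps>1$. Call $J\subset\bN$ \emph{separated} if $\nu(A_j\cap A_{j'})<\eps$ for all distinct $j,j'\in J$. For a finite separated set,
\begin{equation}\label{bonf}
\nu\Big(\bigcup_{j\in J}A_j\Big)\ge|J|a-\binom{|J|}2\eps,
\end{equation}
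so no separated set has more than $m$ elements.

Let $J$ be a maximal separated set. For each $t>\max J$ there is $j\in J$ with $\nu(A\cap A_{t-j})=\nu(A_j\cap A_t)\ge\eps$. If $t$ is large, this implies $t-j\in G$. Thus the sets $G+j$, $j\in J$, cover all large integers, and
\begin{equation}\label{count}
\ld(G)\ge\frac1{|J|}\ge\frac1m\ge a.\qedhere
\end{equation}
\end{proof}

\begin{thm}\label{direct}
For every tree $T$ and $2\le r\le q$,
\[
\ld(\uG(F^r))\ge\ld(\uG(D^{r,2}))\ge\alpha
\quad\text{and}\quad
\ld(G^\ast(F^r))\ge\ld(G^\ast(D^{r,2}))\ge\alpha\ge\alpha^\ast.
\]
If $\alpha>0$, then all four densities are at least $1/\lfloor1/\alpha\rfloor$.
\end{thm}

\begin{proof}
By \eqref{incl} it suffices to bound $\ld(\uG(D))$, and we may assume $\alpha>0$. Theorem~\ref{capture}, Lemma~\ref{cover} and \eqref{mass} give $\ld(\uG(D))\ge1/\lfloor1/\nu(A)\rfloor\ge1/\lfloor1/\alpha\rfloor\ge\alpha$.
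\end{proof}

\begin{remark}
Given $a\in(0,1]$, let $m=\lfloor1/a\rfloor$ and choose $E\subset m\bN$ of density $a$. Consider a tree whose vertices at level $t$ have $q$ children if $t\in E$, and $r-1$ children otherwise. It has $\alpha=a$, and $F_n$ is empty unless $m\mid n$. So all four densities equal $1/\lfloor1/\alpha\rfloor$.
\end{remark}

\section{Inverse theorems for return times}\label{ret}

In this section $(X,\mathscr B,\nu,S)$ is any probability measure-preserving system, and $A$ is a set of measure $a>0$ with set of return times $\cR$. We first examine the case of equality in Lemma~\ref{cover}.

\begin{thm}\label{tower}
Suppose that $G$ captures the returns of $A$ and $\ld(G)=a$. Then $m=1/a$ is an integer and, up to null sets,
\[
X=\bigsqcup_{t=0}^{m-1}S^{-t}A\qquad\text{and}\qquad S^{-m}A=A.
\]
\end{thm}

\begin{proof}
Keep the notation of the proof of Lemma~\ref{cover}. Equality holds throughout \eqref{count}, so $|J|=m=1/a$. Choose a sequence of intervals $[0,L)$ along which $G$ has density $1/m$. The $m$ sets $G+j$ cover all large integers, so the set $Y$ of integers lying in exactly one of them has density $1$ along this sequence.

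Let $t\in Y$ be large, say $t\in G+j$. For the other $j'\in J$ we have $t-j'\notin G$, and hence $\nu(A_t\cap A_{j'})<\eps$. By \eqref{bonf}, the sets indexed by $J$ cover $X$ apart from a set of measure at most $\binom m2\eps$. Therefore
\[
\nu(A_t\setminus A_j)\le(m-1)\eps+\binom m2\eps\le m^2\eps.
\]
As the two sets have the same measure, $\nu(A_t\triangle A_j)\le2m^2\eps$.

Now fix $n\in\bN$. Since $Y$ has density $1$ along our intervals, there are arbitrarily large $t$ with $t,t+n\in Y$. So $\nu(A\cap A_n)=\nu(A_t\cap A_{t+n})$ is within $4m^2\eps$ of $\nu(A_j\cap A_{j'})$ for some $j,j'\in J$. The latter number is either equal to $a$ or less than $\eps$. Since $\eps$ can be taken arbitrarily small, $\nu(A\cap A_n)\in\{0,a\}$.

Thus, up to null sets, any two of the sets $A_t$ are equal or disjoint. They cannot all be disjoint, so there is a least $k\ge1$ with $A_k=A$. Then $A_0,\ldots,A_{k-1}$ are disjoint, which gives $k\le m$. Every $A_t$ is one of these $k$ sets, and the $m$ sets $A_j$, $j\in J$, are distinct because $\eps<a$. Hence $k=m$, and the theorem follows.
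\end{proof}

The next result is used only for Theorem~\ref{near}. For ergodic systems it is contained in \cite[Theorem 1.1]{BFS}. As in that paper we pass to the visit times of a single point, but we then apply Freiman's argument \cite{Fr} directly.

\begin{prop}\label{freiman}
If $\ld(\cR)<\frac32a$, then $m\bN\subset\cR$ for some $m\ge1$.
\end{prop}

\begin{proof}
For $\omega\in X$ let $E=\{t\in\bN:S^t\omega\in A\}$. By Birkhoff's ergodic theorem, $E$ has a density for almost every $\omega$, and the integral of this density is $a$. Also, almost every $\omega$ avoids all the null sets $S^{-t}(A\cap S^{-n}A)$ with $t\in\bN$ and $n\in\bN\setminus\cR$. So we may fix $\omega$ such that $E$ has density $e\ge a$ and $(E-E)\cap\bN\subset\cR$.

Choose a sequence of intervals $[0,L)$ along which $\cR$ has density $\ld(\cR)$. Let $n=t-t'$ with $t,t'\in E$. The nonnegative parts of $E-t$ and $E-t'$ both have density $e$ and lie in $\cR$. Along our intervals their intersection therefore has lower density at least $2e-\ld(\cR)>e/2$. Translating by $t$, the same holds for $E\cap(E+n)$.

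It follows that for any $n,n'\in E-E$ the subsets $E\cap(E+n)$ and $E\cap(E+n')$ of $E$ must meet, so $n-n'\in E-E$. Hence $E-E$ is a nonzero subgroup $m\bZ$ of $\bZ$, and $m\bN\subset\cR$.
\end{proof}

\section{Inverse theorems for trees}\label{inv}

We return to the system of Section~\ref{setup}.

\begin{thm}\label{inverse}
Let $G$ be one of $\uG(D^{r,2})$, $\uG(F^r)$, $G^\ast(D^{r,2})$, $G^\ast(F^r)$. Suppose that $\ld(G)=\alpha>0$ or $\ld(G)=\alpha^\ast>0$. Then $\ld(G)=\alpha=1/m$ for some integer $m\ge1$, and for every $k\ge1$
\[
d^\ast(V_1^{r,m,k})\ge\ud(V_1^{r,m,k})\ge\frac1m.
\]
\end{thm}

In particular $\mdim T=\lambda+(1-\lambda)/m$, and under the second hypothesis $\dim T$ has the same value. By Theorem~\ref{direct}, either hypothesis follows from its counterpart with $\ud(G)$ in place of $\ld(G)$.

\begin{proof}
By \eqref{incl} and Theorem~\ref{capture}, $G$ captures the returns of $A$. Lemma~\ref{cover} and \eqref{mass} give $\ld(G)\ge\nu(A)\ge\alpha\ge\alpha^\ast$. Under either hypothesis, then, $\ld(G)=\nu(A)=\alpha$, and by Theorem~\ref{tower} this number is $1/m$.

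Equality in \eqref{mass} means that $\omega_0=1$ almost everywhere on $A$ and $\omega_0=\lambda$ almost everywhere off $A$. By Theorem~\ref{tower}, for almost every $\omega\in A$ we have $S^t\omega\in A$ exactly when $m\mid t$. Since $\nu$ is invariant, we conclude that
\begin{equation}\label{periodic}
\omega_t=\log_q b_t\quad\text{for all }t\ge0\text{ and almost every }\omega\in A.
\end{equation}

It remains to pass from paths to subtrees. Fix $k$, and write $V=V^{r,m,k}$. Put $\eps=\frac12\log_q\frac q{q-1}$ and $\delta=\delta(\eps)$. Then $1-\eps>\lambda$, and $\log_qb-\eps\ge\log_q(b-1)+\eps$ for $2\le b\le q$. Call a child \emph{heavy} if its weight is at least $\delta$, and call a vertex $w$ \emph{$t$-rich} if $h(w)>\log_qb_t-\eps$. A $t$-rich vertex has at least $b_t$ heavy children. This follows from Lemma~\ref{heavy} if $b_t\ge2$, and from $\delta\le1/q$ if $b_t=1$.

Let $v$ be $0$-rich with $v\notin V_1$. Then, for some $t\le k$, some vertex $w$ reached from $v$ by $t$ moves to heavy children is not $t$-rich. Otherwise we could embed $V$ at $v$ by choosing $b_t$ heavy children of each chosen vertex at depth $t=0,\ldots,k$. Given $x_i=v$, the path visits $w$ with probability at least $\delta^k$. When it does, the sequence $(h(x_{i+t}))_{t\ge0}$ lies in the closed set
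\[
K=\{\omega:\omega_0\ge1-\eps,\ \text{ and }\ \omega_t\le\log_qb_t-\eps\text{ for some }t\le k\}.
\]
Summing over such $v$, we obtain
\[
\nu_N(\{\omega:\omega_0>1-\eps\})=\bP_N(x_i\text{ is $0$-rich})\le\bP_N(x_i\in V_1)+\delta^{-k}\nu_N(K).
\]
Since $K\subset A$, \eqref{periodic} shows that $\nu(K)=0$. It also shows that the open set on the left has $\nu$-measure $1/m$. Letting $N\to\infty$ and using \eqref{port} and \eqref{dens}, we get $\ud(V_1)\ge1/m$.
\end{proof}

\begin{thm}\label{near}
Let $G$ be $\uG(F^r)$ or $G^\ast(F^r)$, and suppose that $\ld(G)<\frac32\alpha$. (This holds in particular if $\ld(G)<\frac32\alpha^\ast$.) Then $m\bN\subset\uG(F^r)\subset G^\ast(F^r)$ for some $m\ge1$.
\end{thm}

\begin{proof}
If $h(x_i)>\lambda$ and $h(x_{i+n})>\lambda$, then $x_i\in F_n$. So \eqref{dens} and \eqref{port} give $\ud(F_n)\ge\nu(A\cap S^{-n}A)$, whence $\cR\subset\uG(F)\subset G$. By \eqref{mass} we have $\ld(\cR)<\frac32\nu(A)$, and Proposition~\ref{freiman} applies.
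\end{proof}

\end{document}
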